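\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Homotopy types of Hodge isospectral digraphs\\ and simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
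\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine which homotopy invariants of an acyclic digraph, or of a simplicial complex, can be read from the eigenvalues of its Hodge Laplacians. Each of these objects carries a chain complex
\begin{equation*}
0\leftarrow \Omega_0\overset{\partial}{\leftarrow}\Omega_1\overset{\partial}{\leftarrow}\Omega_2\overset{\partial}{\leftarrow}\dots
\end{equation*}
with a canonical inner product, and hence the operators $\Delta_p=\partial\partial^*+\partial^*\partial$. For a digraph this is the \emph{path chain complex} of \cite{GLMY}; see also \cite{G}. The sequence $\{\spec\Delta_p\}_{p\ge0}$ is the \emph{Hodge spectrum}, and objects with the same Hodge spectrum are \emph{Hodge isospectral}. By the discrete Hodge theorem \cite{E}, the Hodge spectrum determines the Betti numbers $\beta_p=\dim\ker\Delta_p$.

Grigor'yan, Lin, Yau and Zhang \cite{GLYZ} computed the Hodge spectra of cubes, tori and joins. They also found non-isomorphic isospectral digraphs, and asked whether isospectral digraphs must have isomorphic underlying graphs. In this literal form the answer is negative: the Hodge spectrum of an oriented tree is determined by $\spec\Delta_0$, which non-isomorphic trees can share \cite{M}. Trees are contractible, however, so this says nothing about topology. Isospectral simplicial complexes are exhibited in \cite{K}. For Riemannian manifolds, separate constructions show that the cohomology ring \cite{LMR}, \cite{T} and the torsion homology \cite{BP} are not spectral invariants. We know of no earlier description, in any of these settings, of \emph{all} the homotopy invariants that the spectrum determines.

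Our two main results give such a description.

Finitely many connected acyclic digraphs are homotopy equivalent to mutually Hodge isospectral digraphs \emph{if and only if they have the same Betti numbers} (Theorem \ref{Tdig}). Moreover, the positive eigenvalues in all degrees together detect no homotopy invariant other than $\beta_1$. If directed cycles of length at least $3$ are permitted, we obtain isospectrality up to any prescribed degree.

For connected simplicial complexes there is exactly one further condition. When the complexes have the Betti numbers of a point, their torsions $\prod_{p\ge1}|H_p(\,\cdot\,;\Z)|^{(-1)^p}$ must also agree (Theorem \ref{Tsim}). This is a converse to the Hodge theorem and to the classical determinant formula for Reidemeister torsion.

In particular, the Hodge spectrum does not detect contractibility in either setting, and any finitely many finitely presented groups with the same first Betti number are the fundamental groups of isospectral complexes. The objects that we construct are large and of high dimension; no claim is made about triangulations of manifolds.

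The method does not use group actions or coverings. It has three ingredients.

(I) By attaching contractible pieces at a root, we make the spectral measures of $\Delta_0$ at the roots coincide (Proposition \ref{Pmatch}). From then on, the difference of two Hodge spectra behaves additively under attachments that preserve this coincidence.

(II) Replacing the vertices by large simplices moves all eigenvalues into $mS$, where $S$ is a fixed finite set of algebraic numbers and the integer $m$ is at our disposal (Lemma \ref{Lblow}). For suitable $m$, explicit bipartite graphs allow us to exchange these eigenvalues for integers (Proposition \ref{Pirr}).

(III) The remaining integer eigenvalues are cancelled by a computation in a polynomial ring, based on the product rule for joins. For simplicial complexes one also has to find all linear relations satisfied by the alternating sums of spectra of weighted contractible complexes (Proposition \ref{Ptau}).

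Some of the tools have antecedents. Gluing at cospectral vertices goes back to Schwenk \cite{Sch}. Vertex-weighted Laplacians are studied in \cite{CL} and \cite{HL}, and Hayakawa \cite{H} realizes vertex weights in clique complexes by replacing vertices with cliques. Totally real algebraic integers were realized as eigenvalues of graphs in \cite{Es} and of trees in \cite{Sa}; here we need in addition to control all the other eigenvalues.

Section \ref{Sprel} collects the definitions. Section \ref{Sweight} deals with weights and carries out step (I). In Section \ref{SN} we introduce the group of spectral differences that can be cancelled, and in Section \ref{Sirr} we treat irrational eigenvalues. The main theorems are proved in Sections \ref{Sdig} and \ref{Ssim}.

\section{Chain complexes and their spectra}\label{Sprel}

\subsection{Paths and homotopy}

All digraphs and simplicial complexes are finite. Digraphs have neither loops nor double arrows, and a digraph is \emph{acyclic} if it has no directed cycles. The word \emph{space} stands for a digraph or a simplicial complex; within one statement all spaces are of the same kind. We write $|X|$ for the number of vertices of $X$.

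On a digraph, an elementary path $e_{i_0\dots i_p}$ is \emph{allowed} if $i_0\to\dots\to i_p$. Put
\begin{equation*}
\partial e_{i_0\dots i_p}=\sum_k(-1)^ke_{i_0\dots\widehat{i_k}\dots i_p},
\end{equation*}
where paths with two equal consecutive vertices are set to $0$. Then $\Omega_p$ consists of the real combinations of allowed $p$-paths whose boundary is again a combination of allowed paths. Elementary paths are orthonormal. For a simplicial complex, $\Omega_p$ is the space of real $p$-chains, and the simplices are orthonormal. In both cases $\Delta_0$ is the Laplacian of the underlying graph.

Write $x\preceq y$ if $x=y$ or $x\to y$. A \emph{digraph map} is a map of vertices that preserves $\preceq$. \emph{Homotopy} of digraph maps is the equivalence relation generated by the condition that $f(x)\preceq g(x)$ for all $x$. Homotopy equivalent digraphs have isomorphic path homology with any coefficients \cite[Section 3]{GLMY2}.

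A space with a distinguished vertex $o$ is \emph{rooted}. We call a rooted space \emph{contractible} if the identity is homotopic to the constant map through maps that fix $o$. The \emph{wedge} $X\vee Y$ is obtained by identifying the roots. If $Y$ is contractible, then $X$ is a deformation retract of $X\vee Y$. We have
\begin{equation}\label{wedgeOm}
\Omega_p(X\vee Y)=\Omega_p(X)\oplus\Omega_p(Y)\quad\text{for }p\ge1 .
\end{equation}
For complexes this is clear. For digraphs, suppose that an allowed path contains $x\to o\to y$ with $x,y$ on different sides. Deleting this $o$ gives a non-allowed path that arises from no other allowed path, so the original path does not occur in any element of $\Omega_p$.

\subsection{Generating functions}

Augment the chain complex by $\Omega_{-1}=\R e$ and $\partial e_i=e$. Let $\widetilde\Delta_p$ be the Hodge Laplacians of the augmented complex, let $\widetilde\beta_p$ be the reduced Betti numbers, and put $\cL_p=\partial^*\partial|_{\Omega_p}$. Denote by $\spec_+$ the positive part of a spectrum, with multiplicities. By \cite[Proposition 3.3]{GLYZ},
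\begin{equation}\label{split}
\spec_+\Delta_0=\spec_+\cL_1,\qquad \spec_+\widetilde\Delta_p=\spec_+\cL_p\sqcup\spec_+\cL_{p+1},
\end{equation}
and $\widetilde\Delta_p=\Delta_p$ for $p\ge1$. Throughout the paper,
\begin{equation*}
w=1+z .
\end{equation*}
Define
\begin{equation*}
\ell_p(X)=\sum_{\lambda\in\spec_+\cL_p}t^\lambda,\qquad
Q_X=\sum_{p\ge0}z^p\ell_p(X),\qquad
P_X=\sum_{p\ge-1}z^{p+1}\sum_{\lambda\in\spec\widetilde\Delta_p}t^\lambda .
\end{equation*}
For complexes and acyclic digraphs, $Q_X$ and $P_X$ are polynomials in $z$; otherwise they are power series. We have $\ell_0(X)=t^{|X|}$ and, by \eqref{split},
\begin{equation}\label{PQ}
P_X=\sum_{p}\widetilde\beta_pz^{p+1}+wQ_X .
\end{equation}
Thus two spaces are Hodge isospectral exactly when they have the same Betti numbers and the same $Q$.

The \emph{join} $X*Y$ of two digraphs is their disjoint union together with all arrows from $X$ to $Y$. For both kinds of spaces the augmented complex of a join is the isometric tensor product of the augmented complexes of the factors, so that
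\begin{equation}\label{join}
P_{X*Y}=P_XP_Y
\end{equation}
(for digraphs see \cite[Proposition 9.2]{GLYZ}). For the space $D_n$ of $n$ isolated vertices,
\begin{equation*}
\omega_n:=P_{D_n}=wt^n+(n-1)z .
\end{equation*}
We use the last expression also for $n=0$, where it equals $1$.

For a polynomial $f\in\Q[x]$ whose roots $\lambda_1,\dots,\lambda_d$ are all positive, set
\begin{equation*}
[f]_m=t^{m\lambda_1}+\dots+t^{m\lambda_d}.
\end{equation*}
Let $\mathcal P$ be the set of monic irreducible polynomials of this type. A statement holds for \emph{sufficiently divisible} $m$ if it holds for all positive multiples of some positive integer.

\section{Weighted spaces}\label{Sweight}

\subsection{The root function}

A \emph{weighted space} has a positive rational weight $\mu_v$ at each vertex; an unweighted space has all $\mu_v=1$. The weighted graph Laplacian
\begin{equation*}
\Delta^\mu\varphi(v)=\sum_{v'\sim v}\mu_{v'}\bigl(\varphi(v)-\varphi(v')\bigr)
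\end{equation*}
is self-adjoint for $\langle\varphi,\varphi'\rangle=\sum\mu_v\varphi(v)\varphi'(v)$. Let $X$ be connected and rooted. Denote by $\Phi_X$ the characteristic polynomial of $\Delta^\mu$, and by $\Phi_X^\circ$ that of the matrix $\Delta^\circ$ obtained by removing the row and column of $o$. Define the \emph{root function} $\psi_X$ by
\begin{equation}\label{psi}
\Phi_X(x)=\Phi^\circ_X(x)\bigl(x-\psi_X(x)\bigr).
\end{equation}
Then $1/(x-\psi_X)$ is the $(o,o)$ entry of $(x-\Delta^\mu)^{-1}$. The Schur complement formula gives
\begin{equation*}
\psi_X(x)=\sum_{v\sim o}\mu_v+\mu_o\sum_{v,v'\sim o}\mu_v\,(x-\Delta^\circ)^{-1}_{vv'} .
\end{equation*}
We form wedges only of spaces whose roots have the same weight, and the common root keeps that weight. Hence
\begin{equation}\label{wedgepsi}
\psi_{X\vee Y}=\psi_X+\psi_Y,\qquad \Phi^\circ_{X\vee Y}=\Phi^\circ_X\Phi^\circ_Y .
\end{equation}

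\begin{lemma}\label{Ltower}
Let $X$ be a connected rooted weighted space. For every large enough rational $N$ there is a contractible rooted weighted space $T$, acyclic in the case of digraphs, with the same root weight and with $\psi_T=N\psi_X$. If $X$ is a path rooted at an end, then every rational $N\ge1$ will do.
\end{lemma}

\begin{proof}
We may assume that $|X|\ge2$. Let $W$ be the cyclic subspace for $\Delta^\mu$ generated by the indicator function $\varphi_0$ of $o$. It contains the projection of $\varphi_0$ to the kernel, and so the constant function $\mathbf 1$. Orthogonalization gives a rational orthogonal basis $\varphi_0,\dots,\varphi_n$ of $W$ in which $\Delta^\mu$ is tridiagonal. Choose the signs so that
\begin{equation*}
\kappa_i:=-\langle\Delta^\mu\varphi_{i-1},\varphi_i\rangle>0,\qquad 1\le i\le n .
\end{equation*}
By the Perron--Frobenius theorem all coordinates of $\mathbf 1$ are positive, and the coordinate at $\varphi_0$ is $1$. Rescale $\varphi_1,\dots,\varphi_n$ so that $\mathbf 1=\sum\varphi_i$. Put $\pi_i=\|\varphi_i\|^2$ and $\kappa_0=\kappa_{n+1}=0$. Since $\Delta^\mu\mathbf 1=0$, the $i$-th coordinate of $\Delta^\mu\sum c_j\varphi_j$ is
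\begin{equation}\label{jacobi}
\frac{\kappa_i}{\pi_i}(c_i-c_{i-1})+\frac{\kappa_{i+1}}{\pi_i}(c_i-c_{i+1}).
\end{equation}
The function $\varphi_1$ is the indicator of the set of neighbours of $o$, whence $\kappa_1=\pi_0\pi_1$.

Now multiply all $\pi_i$ and $\kappa_i$ with $i\ge1$ by $N$, keeping the notation. This multiplies the row $i=0$ of \eqref{jacobi} by $N$ and leaves the other rows unchanged, so it multiplies the root function by $N$. The numbers $\theta_i=\kappa_i/(\pi_{i-1}\pi_i)$ satisfy $\theta_1=1$, and $\theta_i\le1$ if $N$ is large. For a path, $\theta_i=1/N$ for $i\ge2$.

Choose an integer $k$ such that all $k\theta_i$ are integers $\ge2$. Let $V_0=\{o\}$. For $1\le i\le n$ let $V_i$ be a complete graph on $\Z/k$ with vertex weights $\pi_i/k$. Join $o$ to all of $V_1$, and for $i\ge2$ join $j\in V_i$ to $j+1,\dots,j+k\theta_i\in V_{i-1}$. On functions that are constant on each $V_i$, the Laplacian of this graph is given by \eqref{jacobi}. Its root function is therefore $N\psi_X$. It remains to make the graph into a contractible space.

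\emph{Digraphs.} Direct the edges from $V_i$ to $V_{i-1}$. Suppose that $V_{i-1}$ is already linearly ordered, and let $r(v)$ be the first neighbour in $V_{i-1}$ of $v\in V_i$. Order $V_i$ so that $r$ is non-decreasing, and direct the edges inside $V_i$ from earlier to later vertices. The resulting digraph is acyclic. Extended by the identity, $r$ is a digraph map from $V_0\cup\dots\cup V_i$ onto $V_0\cup\dots\cup V_{i-1}$, and $v\preceq r(v)$. These deformation retractions contract the digraph to $o$.

\emph{Complexes.} Add the vertices layer by layer, in the order $0,\dots,k-1$ within each layer. The earlier neighbours of a new vertex $j\in V_i$ span a connected graph, because $j-1$ and $j$ have a common neighbour in $V_{i-1}$. Attach the cone with apex $j$ over a spanning tree of this graph. Each such step preserves contractibility.
\end{proof}

\begin{proposition}\label{Pmatch}
Let $X_1,\dots,X_r$ be connected rooted weighted spaces with root weight $1$. There are contractible weighted spaces $T_i$, acyclic in the case of digraphs, such that all $X_i\vee T_i$ have the same root function.
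\end{proposition}

\begin{proof}
For large $N$, let $T_i$ be the wedge of contractible spaces with the root functions $N\psi_{X_i}$ and $(N+1)\psi_{X_j}$, $j\ne i$. By \eqref{wedgepsi}, the root function of $X_i\vee T_i$ is $(N+1)\sum_j\psi_{X_j}$.
\end{proof}

\subsection{Spectrum of a blow-up}

Let $X$ be weighted, and let $m$ be a positive integer for which all $n_v=m\mu_v$ are integers $\ge2$. The \emph{blow-up} $X[m]$ is an unweighted space with the vertices $(v,i)$, $1\le i\le n_v$. For a digraph, $(v,i)\to(v',j)$ if $v\to v'$, or if $v=v'$ and $i<j$. For a complex, a set of vertices is a simplex if its projection to $X$ is a simplex.

The map $(v,i)\mapsto(v,1)$ is a deformation retraction onto a copy of $X$, and the blow-up of an acyclic digraph is acyclic. We root $X[m]$ at $(o,1)$. On functions lifted from $X$, the graph Laplacian of $X[m]$ acts as $m\Delta^\mu$. On functions with sum zero supported over $o$, it acts as the scalar $n_o+m\psi_X(\infty)$. Therefore
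\begin{equation}\label{psiblow}
\frac1{x-\psi_{X[m]}(x)}=\frac{1/n_o}{x-m\psi_X(x/m)}+\frac{1-1/n_o}{x-n_o-m\psi_X(\infty)} .
\end{equation}

For a weighted complex, let $\partial^\mu$ be the boundary operator in which the deletion of $v$ carries an extra factor $\sqrt{\mu_v}$. Denote by $\ell_p^\mu$ and $P^\mu$ the corresponding generating functions. The exponents in $\ell_1^\mu$ are the positive eigenvalues of $\Delta^\mu$.

\begin{lemma}\label{Lblow}
We have
\begin{equation}\label{blow}
P_{X[m]}(z,t)=\sum_\sigma P^\sigma(z,t^m)\prod_{v\in\sigma}t^{m\mu_v}\bigl(w^{m\mu_v}-w\bigr),
\end{equation}
where each $P^\sigma$ is the generating function of a chain complex that does not depend on $m$. For a complex, $\sigma$ runs over all simplices including $\emptyset$, and $P^\sigma=P^\mu_{\lk\sigma}$. For a digraph, $\sigma$ runs over the sequences of vertices that are subsequences of allowed paths, including the empty sequence.
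\end{lemma}

\begin{proof}
Grade all chains by the number of vertices. The augmented complex of the simplex over $v$ has the generating function $\omega_1^{n_v}=t^{n_v}w^{n_v}$. Put $s_v=n_v^{-1/2}\sum_ie_{(v,i)}$, so that $\partial s_v=\sqrt{n_v}\,e$. The orthogonal complement $C_v$ of $e$ and $s_v$ is a subcomplex, with the generating function $t^{n_v}(w^{n_v}-w)$.

Let $X$ be a digraph. An allowed path in $X[m]$ is uniquely a concatenation of non-empty increasing runs lying over the vertices of an allowed path in $X$. The runs over $v$ span $\R s_v\oplus C_v$. Expand accordingly, and call a position of the path in $X$ \emph{marked} if the summand $C_v$ is chosen there. For $\sigma=(v_1,\dots,v_k)$, let $A^\sigma$ have as an orthonormal basis the allowed paths in $X$ with marked positions spelling $\sigma$. Moving the marked factors to the right with the usual sign rule, we identify the span of allowed paths in $X[m]$ isometrically with
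\begin{equation*}
\bigoplus_\sigma A^\sigma\otimes C_\sigma,\qquad C_\sigma=C_{v_1}\otimes\dots\otimes C_{v_k}.
\end{equation*}
The same identification applies to the chains lying over any path in $X$ whose consecutive vertices are distinct. As $X$ has no double arrows, deleting one vertex from an allowed path produces such a path. Since $\partial$ is a derivation for concatenation, for $u\in A^\sigma$ with $q$ unmarked vertices we get
\begin{equation*}
\partial(u\otimes c)=\sqrt m\,\partial^\sigma u\otimes c+(-1)^qu\otimes\partial c .
\end{equation*}
Here $\partial^\sigma$ deletes the $j$-th unmarked vertex $v$ with the coefficient $(-1)^{j-1}\sqrt{\mu_v}$ and sums over $j$. The second term is always allowed. Hence the augmented complex of $X[m]$ is the orthogonal sum of the tensor products of complexes $\Omega^\sigma\otimes C_\sigma$, where
\begin{equation*}
\Omega^\sigma=\{u\in A^\sigma:\partial^\sigma u\in A^\sigma\}
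\end{equation*}
carries the boundary operator $\sqrt m\,\partial^\sigma$. Eigenvalues add in a tensor product, which gives \eqref{blow}.

For a complex the same expansion applies. The marked vertices form a simplex $\sigma$, the unmarked ones form a simplex of $\lk\sigma$, and no condition on boundaries is needed.
\end{proof}

\begin{corollary}\label{Cfinite}
Let $X$ be a weighted complex or a weighted acyclic digraph. There is a finite set $\mathcal F\subset\mathcal P$, independent of $m$ and $p$, such that every $\ell_p(X[m])$ is an integer combination of the $[f]_m$ with $f\in\mathcal F$. For an arbitrary weighted digraph the same holds in any bounded range of $p$.
\end{corollary}

\begin{proof}
Only finitely many $\sigma$, and finitely many terms of each $P^\sigma$, contribute to \eqref{blow}. So the eigenvalues lie in $mS$ for a fixed finite set $S$. The operator $\cL_p$ has a rational matrix in a suitable basis, so algebraically conjugate eigenvalues have equal multiplicities.
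\end{proof}

\section{Differences of spectra}\label{SN}

In this section all spaces are unweighted.

\begin{definition}
Two connected rooted spaces are \emph{matched} if they have the same root function. Denote by $\cN$ the set of all differences $Q_X-Q_{X'}$, where $X$ and $X'$ are matched and contractible, and also acyclic in the case of digraphs.
\end{definition}

There is one such set for digraphs and one for complexes. The residue of $1/(x-\psi_X)$ at $0$ is $1/|X|$. Hence matched spaces have equally many vertices, and $Q_X-Q_{X'}$ is divisible by $z$.

\begin{lemma}\label{Lcancel}
The set $\cN$ is an additive group. If $X_1,\dots,X_r$ are matched and all $Q_{X_i}-Q_{X_1}$ belong to $\cN$, then there are contractible $T_i$, acyclic in the case of digraphs, such that $Q_{X_i\vee T_i}$ does not depend on $i$. The same implication holds modulo any power of $z$.
\end{lemma}

\begin{proof}
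If $X,X'$ are matched and $Y,Y'$ are matched, then so are $X\vee Y$ and $X'\vee Y'$, and
\begin{equation}\label{add}
Q_{X\vee Y}-Q_{X'\vee Y'}=(Q_X-Q_{X'})+(Q_Y-Q_{Y'}).
\end{equation}
For $\ell_p$ with $p\ge2$ this follows from \eqref{wedgeOm}. For $\ell_1$ it follows from \eqref{psi} and \eqref{wedgepsi}, which give $\Phi_{X\vee Y}/\Phi_{X'\vee Y'}=\Phi_X\Phi_Y/(\Phi_{X'}\Phi_{Y'})$. Thus $\cN$ is a group.

Write $Q_{X_i}-Q_{X_1}=Q_{Y_i}-Q_{Y_i'}$ as in the definition of $\cN$, and take $T_i=Y_i'\vee\bigvee_{j\ne i}Y_j$. By \eqref{add}, the space $X_i\vee T_i$ has the same $Q$ as $X_1\vee\bigvee_jY_j$.
\end{proof}

Since $z=\omega_2-t\omega_1$, every additive group $M$ that is stable under multiplication by $\omega_1$ and $\omega_2$ has the property
\begin{equation}\label{ideal}
g\,\Z[t]\subset M\quad\Longrightarrow\quad g\,\Z[z,t]\subset M .
\end{equation}

\begin{lemma}\label{LN}
Let $Y,Y'$ be spaces with $|Y|=|Y'|$ and let $X$ be a contractible rooted space, all acyclic in the case of digraphs. Then:

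$(a)$ $P_Y\,\cN\subset\cN$;

$(b)$ $Q_X(P_Y-P_{Y'})\in\cN$; in particular, $t(P_Y-P_{Y'})\in\cN$ and $z(wt^2-1)Q_X\in\cN$;

$(c)$ $zwt^2(t-1)^2\,\Z[z,t]\subset\cN$;

$(d)$ for digraphs, $zt(wt^2-1)\,\Z[z,t]\subset\cN$.
\end{lemma}

\begin{proof}
Root $X*Y$ at the root $o$ of $X$. It contracts first to the cone $o*Y$ and then to $o$. So $Q_{X*Y}=Q_XP_Y$ by \eqref{PQ} and \eqref{join}. The graph Laplacian of $X*Y$ acts as $\Delta_0(X)+|Y|$ on functions with sum zero supported in $X$. On the span of $\mathbf 1_X$ and $\mathbf 1_Y$ it depends only on $|X|$ and $|Y|$. Hence $\psi_{X*Y}$ depends only on $\psi_X$ and $|Y|$. This proves $(a)$ and $(b)$. For the special cases in $(b)$, note that $Q_{D_1}=t$ and $\omega_1^2-\omega_2=z(wt^2-1)$.

$(c)$ By $(b)$, for every $n\ge1$ the group $\cN$ contains
\begin{equation*}
t(\omega_1\omega_{n-1}-\omega_n)=zwt^{n+1}+(n-2)zwt^2-(n-1)zt .
\end{equation*}
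The second difference in $n$ is $zwt^{n+1}(t-1)^2$. Now apply $(a)$ and \eqref{ideal}.

$(d)$ For $n\ge1$ let $S$ be the digraph with the arrows $a\to b_i\to c$, $1\le i\le n$, and let $S'$ be $S$ with the additional arrow $a\to c$. Root both at $b_1$. Let $r$ send $a$ and $b_1$ to $b_1$, and all other vertices to $c$. On both digraphs, $r$ is a digraph map with $v\preceq r(v)$ and $b_1\preceq r(v)$, so both are contractible. They are matched, since their graph Laplacians agree on the invariant subspace $\varphi(a)=\varphi(c)$.

The underlying graph of $S$ is $K_{2,n}$. The space $\Omega_2(S)$ consists of the sums $\sum u_ie_{ab_ic}$ with $\sum u_i=0$, and $\cL_2=2$ on it. Also $S'=D_1*D_n*D_1$. Thus
\begin{equation*}
Q_S=wt^{n+2}+zt^n+(n-1)zwt^2,\qquad Q_{S'}=t\,\omega_n\omega_1 .
\end{equation*}
The difference $Q_{S'}-Q_S$ equals $zt^n(wt^2-1)$, and \eqref{ideal} applies again.
\end{proof}

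\section{Irrational eigenvalues}\label{Sirr}

\subsection{Two bipartite graphs}

Fix $f\in\mathcal P$ of degree $d\ge2$ with roots $\lambda_1<\dots<\lambda_d$, and choose rationals $a_i\in(\lambda_i,\lambda_{i+1})$. By interlacing,
\begin{equation}\label{pf}
\frac{f(x)}{\prod_{i=1}^{d-1}(x-a_i)}=x-s-\sum_j\frac{a_jb_j}{x-a_j}
\end{equation}
with rational $s$ and rational $b_j>0$. Setting $x=0$, we find that $\gamma:=s-\sum b_j$ equals $\prod\lambda_i/\prod a_i$ and is positive.

For each pair $(a,b)=(a_j,b_j)$, the number $b$ is a sum of four positive rationals $b'$ such that $(s-a)^2+4ab'$ is a rational square. Indeed, consider the sphere
\begin{equation*}
y_1^2+\dots+y_4^2=4(s-a)^2+4ab .
\end{equation*}
It has a rational point by Lagrange's four-square theorem, so its rational points are dense. Take one close to the diagonal, and let $b'=(y_i^2-(s-a)^2)/(4a)$ for $i=1,\dots,4$. After splitting each term of the sum in \eqref{pf} into four and renumbering these terms, we may assume that
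\begin{equation}\label{square}
(s-a_j)^2+4a_jb_j\ \text{ is a rational square for all }j .
\end{equation}

Let $A$ be a positive integer for which all $k_j=A/a_j$ are integers. For sufficiently divisible $m$ define a bipartite graph $\Gamma(A)$ as follows. One part is the set
\begin{equation*}
\{1,\dots,mA/\textstyle\prod k_j\}\times\prod_j\{1,\dots,k_j\}
\end{equation*}
of size $mA$. For each $j$ and each $i\le k_j$, the other part contains a \emph{bundle} of $mb_j$ vertices of \emph{type} $j$. These are adjacent exactly to the $ma_j$ points whose coordinate in the $j$-th factor of the product is $i$.

Now let $k\ge0$ be an integer, and start from either $\Gamma(A)\sqcup\Gamma(A)$ or $\Gamma(2A)$. Denote by $B$ the first part, by $O$ the second part, and by $O_j$ the set of vertices of type $j$. Add a set $C$ of $m\gamma+k$ vertices adjacent to all of $B$, and a set $C'$ of $k$ vertices adjacent to all of $O$. Call the resulting graphs $\Gamma_k$ and $\Gamma'_k$, respectively. They are connected and bipartite, and have equally many vertices and equally many edges.

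\begin{lemma}\label{Lgraph}
For sufficiently divisible $m$ and all $k\ge0$,
\begin{equation*}
\ell_1(\Gamma_k)-\ell_1(\Gamma_k')\in t^k[f]_m+t\Z[t].
\end{equation*}
\end{lemma}

\begin{proof}
Call each of the copies of $\Gamma(A)$, or the graph $\Gamma(2A)$, a \emph{block}. The vertices in $B$ have degree $ms+k$, and those in $O_j$ have degree $ma_j+k$. The functions on either graph decompose into the following invariant subspaces of $\Delta_0$.

1. Functions that are constant on each of $B,C,C',O_j$. On them $\Delta_0$ has the same matrix for both graphs.

2. Functions with sum zero supported in $C$, in $C'$, or in one bundle; and functions on $B$ with sum zero over the neighbourhood of every vertex in $O$. The eigenvalue is the degree of the supporting vertices, which is an integer.

3. For each block and each $j$, take a basis of the functions with sum zero on the $j$-th factor. Each basis function has one lift to the points of the block and one to its bundles of type $j$. On the span of the two lifts, $\Delta_0$ acts as
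\begin{equation*}
k+m\begin{pmatrix}s&-b_j\\-a_j&a_j\end{pmatrix}.
\end{equation*}
By \eqref{square} the eigenvalues are rational, hence integers.

4. For $\Gamma_k$ only: functions that vanish on $C\cup C'$, are constant on the part of $B$ and of each $O_j$ in a block, and have opposite signs on the two blocks. Here $\Delta_0=k+mJ$, where
\begin{equation*}
(J\varphi)_B=s\varphi_B-\sum_jb_j\varphi_j,\qquad (J\varphi)_j=a_j(\varphi_j-\varphi_B).
\end{equation*}
By \eqref{pf}, the characteristic polynomial of $J$ is $f$ times linear factors $x-a_j$.
\end{proof}

\subsection{Reduction to integer eigenvalues}

\begin{proposition}\label{Pirr}
Let $f\in\mathcal P$, and let $m$ be sufficiently divisible.

$(a)$ For both kinds of spaces, $zw[f]_m\,\Z[z,t]\subset\cN+zwt\,\Z[z,t]$.

$(b)$ For digraphs, $z[f]_m\,\Z[z]\subset\cN+zt\,\Z[z,t]$.
\end{proposition}

\begin{proof}
If $f$ is linear, then $[f]_m\in t\Z[t]$ and there is nothing to prove. Let $\deg f\ge2$.

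$(a)$ Choose a rational $\varepsilon\in(0,\lambda_1)$ and build the graphs $\Gamma_k,\Gamma'_k$ for $g(x)=f(x+\varepsilon)$. Regard them as one-dimensional complexes, or as digraphs with all arrows directed from one part to the other. In both cases $\Omega_p=0$ for $p\ge2$, and the two spaces have the same Betti numbers. By Lemma \ref{LN}$(b)$,
\begin{equation*}
zwt\bigl(\ell_1(\Gamma_k)-\ell_1(\Gamma'_k)\bigr)=t\bigl(P_{\Gamma_k}-P_{\Gamma_k'}\bigr)\in\cN .
\end{equation*}
By Lemma \ref{Lgraph}, the group $\cN+zwt\,\Z[z,t]$ contains $zwt^{k+1}[g]_m$ for all $k\ge0$. We have $[f]_m=t^{m\varepsilon}[g]_m$, where $m\varepsilon$ is a positive integer. The claim now follows from \eqref{ideal}.

$(b)$ Build $\Gamma_0,\Gamma'_0$ for $f$, and orient them differently. Choose a root $c\in C$ and put $U=O\cup(C\setminus\{c\})$. Direct the edges from $U$ to $B$ and from $B$ to $c$. Both digraphs are acyclic.

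Let $r$ send each $u\in U$ to one of its neighbours, and send $B\cup\{c\}$ to $c$. This is a digraph map with $v\preceq r(v)\preceq c$, so both digraphs are contractible. They are matched, because the functions constant on each of $\{c\},C\setminus\{c\},B,O_j$ form an invariant subspace on which $\Delta_0$ has the same matrix in both.

There are no allowed $3$-paths. An element of $\Omega_2$ has the form $\eta=\sum\varphi_u(b)e_{ubc}$, where for each $u\in U$ the function $\varphi_u$ is supported on the neighbours of $u$ and has sum zero. We have
\begin{equation*}
\|\partial\eta\|^2=\|\eta\|^2+\|E\eta\|^2,\qquad\text{where }E\eta=\sum_u\varphi_u\in\R^B .
\end{equation*}
Thus $\cL_2=I+E^*E$. Let $\Pi_j$ be the operator of averaging over the neighbourhoods of the bundles of type $j$, which partition $B$, and let $\Pi$ be averaging over all of $B$. Then
\begin{equation*}
EE^*=\sum_jmb_j(I-\Pi_j)+(m\gamma-1)(I-\Pi).
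\end{equation*}
These projections commute, so $\cL_2$ has integer eigenvalues. Together with Lemma \ref{Lgraph}, this shows that $z[f]_m$ lies in $M=\cN+zt\,\Z[z,t]$.

Finally, $M$ is stable under multiplication by $\omega_2$, and
\begin{equation*}
z^{p+1}[f]_m=\omega_2z^p[f]_m-z^pwt^2[f]_m .
\end{equation*}
By $(a)$ and induction, $z^p[f]_m\in M$ for all $p\ge1$.
\end{proof}

\section{Isospectral digraphs}\label{Sdig}

Here is the first main result.

\begin{theorem}\label{Tdig}
Let $G_1,\dots,G_r$ be connected digraphs without double arrows that have the same first Betti number.

$(a)$ If all $G_i$ are acyclic, then there are acyclic digraphs $G_i'$, containing $G_i$ as deformation retracts, such that
\begin{equation}\label{iso}
\spec_+\Delta_p(G_1')=\dots=\spec_+\Delta_p(G_r')
\end{equation}
for all $p\ge0$.

$(b)$ In general, for every $n$ there are digraphs $G_i'$, containing $G_i$ as deformation retracts, such that \eqref{iso} holds for all $p\le n$.

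Consequently, finitely many connected acyclic digraphs are homotopy equivalent to mutually Hodge isospectral digraphs if and only if they have the same Betti numbers.
\end{theorem}

\begin{example}\label{ExRP}
Let $K$ be a triangulation of $\R P^2$. Let $G$ have the simplices of $K$ as vertices and the proper inclusions as arrows. The boundary of every allowed path is allowed, so the path chain complex of $G$ is the chain complex of the barycentric subdivision of $K$. Apply the theorem to $G$ and a point. We obtain a contractible digraph that is Hodge isospectral to a digraph with $H_1(\,\cdot\,;\Z)=\Z/2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{Tdig}]
Choose roots and give all vertices weight $1$. By Proposition \ref{Pmatch} we obtain weighted digraphs $X_i=G_i\vee T_i$ with a common root function. By \eqref{psiblow}, the blow-ups $X_i[m]$ are matched. Each of them contains $G_i$ as a deformation retract.

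Fix $i$ and put $F=Q_{X_i[m]}-Q_{X_1[m]}$. In case $(b)$ assume that $n\ge1$, and discard the terms of $F$ of degree greater than $n+1$ in $z$. By Lemma \ref{Lcancel} and \eqref{split}, it suffices to show that $F\in\cN$ for sufficiently divisible $m$.

For any connected digraph $X$, the rank of $\cL_1$ is $|X|-1$, and
\begin{equation*}
\tr\cL_1=2\dim\Omega_1=2(\operatorname{rank}\cL_1+\operatorname{rank}\cL_2+\beta_1).
\end{equation*}
Writing $F=\sum_{p\ge1}z^pF_p(t)$, we conclude that
\begin{equation}\label{two}
F_1(1)=0,\qquad F_1'(1)=2F_2(1).
\end{equation}
For the same reason all elements of $\cN$ satisfy \eqref{two}.

By Corollary \ref{Cfinite}, $F$ lies in $\sum_{f\in\mathcal F}z[f]_m\Z[z]$, where the finite set $\mathcal F$ does not depend on $m$. So, for sufficiently divisible $m$, Proposition \ref{Pirr}$(b)$ applies to all $f\in\mathcal F$ at once. After changing $F$ by an element of $\cN$, we may assume that $F=ztH$ with $H\in\Z[z,t]$, and \eqref{two} still holds.

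Let $\mathfrak a\subset\Z[z,t]$ be the ideal generated by $wt^2-1$ and $(t-1)^2$. Since
\begin{equation*}
zt(t-1)^2=zwt^3(t-1)^2-zt(wt^2-1)(t-1)^2,
\end{equation*}
Lemma \ref{LN}$(c),(d)$ gives $zt\,\mathfrak a\subset\cN$. Modulo $\mathfrak a$, the element $t$ is invertible and $z\equiv t^{-2}-1\equiv-2(t-1)$. Hence, by \eqref{two},
\begin{equation*}
tH=\sum_{p\ge1}z^{p-1}F_p\equiv F_1(1)+\bigl(F_1'(1)-2F_2(1)\bigr)(t-1)=0 .
\end{equation*}
Thus $H\in\mathfrak a$ and $F\in\cN$, which proves $(a)$ and $(b)$.

The last assertion follows from $(a)$, because the multiplicity of $0$ in $\spec\Delta_p$ is the homotopy invariant $\beta_p$.
\end{proof}

The blow-up of a digraph with a directed cycle has chains in arbitrarily high degrees, which is why the proof of $(b)$ stops at a finite degree.

\begin{problem}
Does the last assertion of Theorem \ref{Tdig} hold for all connected digraphs such that $\Omega_p=0$ for large $p$?
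\end{problem}

\section{Isospectral simplicial complexes}\label{Ssim}

Here is the second main result.

\begin{theorem}\label{Tsim}
Connected simplicial complexes $K_1,\dots,K_r$ are homotopy equivalent to mutually Hodge isospectral simplicial complexes if and only if both of the following hold:

$(i)$ they have the same Betti numbers;

$(ii)$ if $\beta_p=0$ for all $p\ge1$, then $\prod_{p\ge1}|H_p(K_i;\Z)|^{(-1)^p}$ does not depend on $i$.

The isospectral complexes can be chosen to contain the $K_i$ as deformation retracts.
\end{theorem}

\begin{example}
Each of the following pairs of homotopy types has Hodge isospectral representatives: the $2$-torus and $S^1\vee S^1\vee S^2$; the spaces $\mathbb CP^2$ and $S^2\vee S^4$; the sphere $S^3$ and the Poincar\'e homology sphere; a point and any complex with the integral homology of a point. In contrast to Example \ref{ExRP}, a point and $\R P^2$ have no such representatives.
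\end{example}

\begin{example}
Take finitely many finitely presented groups whose abelianizations have the same rank. Triangulate their presentation complexes and wedge them with $2$-spheres, so that all have the same $\beta_2>0$. The theorem then realizes these groups as the fundamental groups of mutually Hodge isospectral complexes.
\end{example}

The proof occupies the rest of this section.

\subsection{Torsion and regulators}

Let $X$ be a connected weighted complex. Equip the ordinary chains of $X$ with the inner product in which the simplices are orthogonal and
\begin{equation*}
\|\sigma\|^2=\rho_\sigma:=\prod_{v\in\sigma}\mu_v^{-1}.
\end{equation*}
For $p\ge1$, the \emph{regulator} $R_p(X)$ is the Gram determinant of a basis of $H_p(X;\Z)$ modulo torsion, taken in the quotient norm on cycles modulo boundaries. It equals $1$ if $\beta_p=0$. Set
\begin{equation*}
\nu(X)=\prod_{p\ge1}\left(\frac{R_p(X)}{|H_p(X;\Z)_{\mathrm{tors}}|^2}\right)^{(-1)^p}.
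\end{equation*}
For unweighted $X$, the classical torsion formula (see \cite[Section 2.2]{BV}), applied to the augmented complex, states that
\begin{equation}\label{CM}
\prod_{p\ge0}\ \prod_{\lambda\in\spec_+\cL_p}\lambda^{(-1)^p}=\nu(X).
\end{equation}
In particular, condition $(ii)$ of Theorem \ref{Tsim} is necessary.

\begin{lemma}\label{Lreg}
Let $K$ be a connected unweighted complex, and suppose that $p$ is the least positive degree with $\beta_p\ne0$. For every rational $R\in(0,R_p(K))$ there is a weighted complex $X\supset K$, with weights $1$ on $K$, that collapses onto $K$ and satisfies $R_p(X)=R$ and $R_q(X)=R_q(K)$ for $q\ne p$.
\end{lemma}

\begin{proof}
Over some of the $p$-simplices $\sigma$ attach cones, with distinct new apexes of rational weights $\varepsilon_\sigma$. This creates no new cycles or boundaries in degrees $q>p$, and $R_q=1$ for $q<p$.

Every $p$-cycle of the new complex arises from a cycle of $K$ by replacing some multiple of each such $\sigma$ with the homologous chain formed by the other facets of its cone. That chain has squared norm $(p+1)/\varepsilon_\sigma$. Minimizing over the multiples, we see that the new quotient norm is that of $K$ with $\rho_\sigma=1$ replaced by $(1+\varepsilon_\sigma/(p+1))^{-1}$. So we can realize arbitrary rational values $\rho_\sigma\in(0,1]$.

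As a function of these variables, $R_p$ is homogeneous of degree $\beta_p$. It is the Gram determinant of the lattice of integral cycles divided by that of the sublattice of cycles that bound over $\R$. Each $\rho_\sigma$ enters both Gram matrices through a term of rank at most one. Hence, in each variable, $R_p$ is a ratio of affine functions.

Lower the $\rho_\sigma$ one at a time from $1$ to a sufficiently small common rational value. By continuity, $R_p$ takes the value $R$ during one of the steps. The corresponding equation is linear with rational coefficients, so the value is taken at a rational point.
\end{proof}

\subsection{The alternating sum of spectra}

Let $\cA$ be the additive group generated by the $[f]:=[f]_1$ with $f\in\mathcal P$. We extend the bracket to ratios of polynomials with positive roots by $[f/g]=[f]-[g]$. For $\xi=\sum n_\lambda t^\lambda\in\cA$ put
\begin{equation*}
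\deg\xi=\sum n_\lambda,\qquad\tr\xi=\sum n_\lambda\lambda,\qquad\Nm\xi=\prod\lambda^{n_\lambda}.
\end{equation*}
For a connected weighted complex define
\begin{equation}\label{tau}
\tau(X)=\sum_{p\ge0}(-1)^p\ell^\mu_p(X)+\sum_v\bigl(\chi(\lk v)-1\bigr)t^{\mu_v}\in\cA,
\end{equation}
where $\chi$ is the Euler characteristic.

\begin{lemma}\label{Ltau}
We have $Q_{X[m]}(-1,t)=\tau(X)(t^m)$. Furthermore,
\begin{equation*}
\deg\tau(X)=\sum_{p\ge1}(-1)^{p+1}(p+1)\beta_p,\qquad\tr\tau(X)=0,\qquad\Nm\tau(X)=\nu(X).
\end{equation*}
\end{lemma}

\begin{proof}
In \eqref{blow} subtract the Betti terms of \eqref{PQ}, divide by $w$ and set $w=0$. The term $\sigma=\emptyset$ gives the first sum in \eqref{tau}. A vertex $v$ gives $-t^{m\mu_v}P^\mu_{\lk v}|_{z=-1}=(\chi(\lk v)-1)t^{m\mu_v}$. All other terms are divisible by $w^2$ and give $0$. This proves the first identity.

In any unweighted complex $Y$ we have $\tr\cL_p=(p+1)\dim\Omega_p$, that is,
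\begin{equation}\label{trace}
\partial_tQ_Y=\partial_zP_Y\quad\text{at }t=1 .
\end{equation}
The polynomial $P_{X[m]}(z,1)=\sum_\sigma\prod_{v\in\sigma}(w^{n_v}-1)$ has no linear term in $w$, since all $n_v\ge2$. At $z=-1$, the derivative of \eqref{PQ} therefore gives the formula for $\deg\tau$, and \eqref{trace} gives $\tr\tau=0$.

The simplicial projection $X[m]\to X$ is a homotopy equivalence. In the decomposition of Lemma \ref{Lblow}, it kills the summands with $\sigma\ne\emptyset$, which have no homology. It maps the remaining summand isometrically onto the chains of $X$, if a $p$-simplex $\sigma$ is given the squared norm $m^{-p-1}\rho_\sigma$. Hence $R_p(X[m])=m^{-(p+1)\beta_p}R_p(X)$. By \eqref{CM},
\begin{equation*}
m^{\deg\tau(X)}\Nm\tau(X)=\nu(X[m])=m^{\deg\tau(X)}\nu(X).\qedhere
\end{equation*}
\end{proof}

Let $\cT\subset\cA$ be the subgroup generated by the $\tau(E)$, where $E$ runs over all contractible weighted complexes.

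\begin{proposition}\label{Ptau}
We have $\cT=\{\xi\in\cA:\deg\xi=0,\ \tr\xi=0,\ \Nm\xi=1\}$.
\end{proposition}

\begin{proof}
The inclusion $\subset$ follows from Lemma \ref{Ltau}. Let $\cA_0$ be generated by the $t^y$ with rational $y>0$. For the reverse inclusion it suffices to show that $\cA=\cT+\cA_0$, and that every $\xi\in\cA_0$ satisfying the three conditions belongs to $\cT$.

\emph{Step 1: $\cA=\cT+\cA_0$.} In this step all congruences are modulo $\cT+\cA_0$. Consider a wedge of contractible weighted complexes with root functions $\psi_i$. The terms $\ell_p^\mu$ with $p\ge2$ are additive under wedges. The term $\ell_0^\mu$ and the last sum in \eqref{tau} lie in $\cA_0$. Finally, $\ell_1^\mu=[\Phi^\circ]+[1-\psi/x]$ by \eqref{psi}. Hence \eqref{wedgepsi} gives
\begin{equation}\label{additive}
\Bigl[1-\sum_i\frac{\psi_i}x\Bigr]\equiv\sum_i\Bigl[1-\frac{\psi_i}x\Bigr].
\end{equation}

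Fix rationals $0<a<u<b$, and put $c=a+b-u$, $\kappa=(u-a)(b-u)$ and
\begin{equation*}
h_{a,b}(x)=\frac{x-c}{(x-a)(x-b)}=\frac1{b-a}\left(\frac{b-u}{x-a}+\frac{u-a}{x-b}\right).
\end{equation*}
The path with the weights $u,\ ab/u,\ \kappa/u$, rooted at its first vertex, has the root function $(ab/u)\,xh_{a,b}$. By Lemma \ref{Ltower}, for every rational $s\ge b$ there is a contractible complex with root weight $u$ and root function $sxh_{a,b}$.

By \eqref{additive}, the class of $[1-sh_{a,b}]$ is additive in $s\ge b$. It therefore extends to a homomorphism from $\Q$ to $\cA/(\cT+\cA_0)$. For large $n$ this homomorphism vanishes at
\begin{equation*}
s_n=\frac1{h_{a,b}(c+n!)}=n!+c-u-\frac\kappa{n!},
\end{equation*}
because the quadratic numerator of $1-s_nh_{a,b}$ has a rational root. Every positive integer divides the denominator of $s_n$ for all large $n$, so these numbers generate $\Q$. Thus
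\begin{equation}\label{vanish}
[1-sh_{a,b}]\equiv0\quad\text{for all rational }s\ge b .
\end{equation}

Now let $f\in\mathcal P$ have the roots $\lambda_1<\dots<\lambda_d$. Choose rationals $0<a_0<\lambda_1<a_1<\dots<\lambda_d<a_d$ and a large rational $\Lambda$. Then
\begin{equation*}
\frac{(x-\Lambda)f(x)}{\prod_i(x-a_i)}=1-\sum_i\frac{b_i}{x-a_i},\qquad b_i=(\Lambda-a_i)c_i,
\end{equation*}
where the rationals $c_i>0$ do not depend on $\Lambda$. The mean $u=\sum a_ib_i/\sum b_i$ is a fractional linear function of $\Lambda$, which is non-constant by the strict Cauchy--Schwarz inequality. So for large $\Lambda$ it differs from all the $a_i$. Put
\begin{equation*}
M=\sum_{a_i<u}b_i(u-a_i)=\sum_{a_j>u}b_j(a_j-u),\qquad s_{ij}=\frac{b_ib_j(a_j-a_i)}M .
\end{equation*}
Comparing residues, we obtain
\begin{equation*}
\sum_i\frac{b_i}{x-a_i}=\sum_{a_i<u<a_j}s_{ij}\,h_{a_i,a_j}(x).
\end{equation*}
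Since $M=O(\Lambda)$, all these $s_{ij}$ exceed $a_d$ when $\Lambda$ is large. By \eqref{additive} and \eqref{vanish}, $[f]\equiv0$.

\emph{Step 2: rational exponents.} Denote by $\langle y\rangle$ the class of $t^y$ in $\cA/\cT$, and by $\langle q\rangle$ the class of $[q]$ for a polynomial $q$. Put
\begin{equation*}
\delta(y)=\langle2y\rangle-\langle y\rangle,\qquad\eta(y)=\langle y\rangle-\delta(y).
\end{equation*}
For positive rationals $c,u,g$ let $q_c=x^2-(c+u+g)x+cu$.

Consider the path with the weights $g,u,c,u,g$. On functions that are odd under its reflection, $\Delta^\mu$ has the characteristic polynomial $q_c$. Now add the $2$-simplex spanned by the three middle vertices. The even functions are unaffected, and $q_c$ becomes $q_{c+2u}$. A new term $\ell_2^\mu=t^{c+2u}$ appears. The Euler characteristic of the link of the central vertex drops by $1$, and those of the other links do not change. Both complexes are contractible, so
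\begin{equation*}
\langle q_{c+2u}\rangle-\langle c+2u\rangle=\langle q_c\rangle-\langle c\rangle .
\end{equation*}
For the path with the weights $g,u,u,g$, the same decomposition gives
\begin{equation*}
\tau=t^{2(u+g)}-t^{u+g}-[q_{2u}]+2t^u ,
\end{equation*}
that is, $\langle q_{2u}\rangle-\langle2u\rangle=\eta(u)+\delta(u+g)$. Write $S=c+u+g$. Combining the two relations, we find that whenever $c/u$ is an even integer and $S>c+u$,
\begin{equation}\label{key}
\langle x^2-Sx+cu\rangle=\langle c\rangle+\eta(u)+\delta(S-c).
\end{equation}

The left side depends on $c$ and $u$ only through $cu$. Compare $(c,u)=(4y,2y)$ with $(c,u)=(8y,y)$. It follows that $\delta(v+4y)-\delta(v)$ does not depend on $v>y$. Dividing a given increment $e>0$ into small equal steps, we see that $\delta(v+e)-\delta(v)$ does not depend on $v>0$. Thus $\delta(y)=\delta_0+\epsilon(y)$, where $\epsilon:\Q\to\cA/\cT$ is additive.

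The right side of \eqref{key} now becomes $\eta(c)+\eta(u)+2\delta_0+\epsilon(S)$. Therefore
\begin{equation*}
\eta(yu)-\eta(u)=\eta(c)-\eta(c/y)
\end{equation*}
whenever $c/u$ and $c/(y^2u)$ are even integers. Given $y$ and $u$, one value of $c$ serves for both $u$ and $1$. Hence $\eta(yu)-\eta(u)=\eta(y)-\eta(1)$, so that $L=\eta-\eta(1)$ is a homomorphism on the multiplicative group of positive rationals.

We have shown that $\langle y\rangle=\delta_0+\eta(1)+\epsilon(y)+L(y)$. The class of any $\xi\in\cA_0$ is therefore
\begin{equation*}
(\deg\xi)\bigl(\delta_0+\eta(1)\bigr)+\epsilon(\tr\xi)+L(\Nm\xi),
\end{equation*}
and it vanishes under the three conditions.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{Tsim}]
Necessity follows from the Hodge theorem and \eqref{CM}. Assume $(i)$ and $(ii)$, and choose a root in each $K_i$.

If $\beta_p=0$ for all $p\ge1$, then the numbers $\nu(K_i)$ agree. Otherwise we make them agree by Lemma \ref{Lreg}. Next apply Proposition \ref{Pmatch}; by \eqref{wedgeOm}, a wedge with a contractible complex does not change $\nu$. We obtain weighted complexes $X_i$, containing $K_i$ as deformation retracts, with the same Betti numbers, the same $\nu$ and the same root function. By \eqref{psiblow}, the $X_i[m]$ are matched. Fix $i$. By Lemma \ref{Lcancel}, it suffices to prove that
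\begin{equation*}
F=Q_{X_i[m]}-Q_{X_1[m]}
\end{equation*}
belongs to $\cN$ for sufficiently divisible $m$. By \eqref{PQ} and \eqref{trace}, both $F$ and all elements of $\cN$ satisfy
\begin{equation}\label{traceF}
\partial_tF=\partial_z(wF)\quad\text{at }t=1 .
\end{equation}

By Lemma \ref{Ltau} and Proposition \ref{Ptau}, we can write $\tau(X_i)-\tau(X_1)=\sum_j\pm\tau(E_j)$ with contractible weighted complexes $E_j$ that do not depend on $m$. With the same signs, put $H=\sum_j\pm Q_{E_j[m]}$. Then $F=H$ at $z=-1$. By Lemma \ref{LN}$(b)$, we have $z(wt^2-1)H\in\cN$, and
\begin{equation*}
F-z(wt^2-1)H=(F+zH)-zwt^2H .
\end{equation*}
The polynomial $F+zH$ vanishes at $z=0$ and at $z=-1$. By Corollary \ref{Cfinite} and the linear independence of the $[f]_m$, the right side lies in $\sum_{f\in\mathcal F}zw[f]_m\Z[z,t]$, for a finite set $\mathcal F$ independent of $m$. By Proposition \ref{Pirr}$(a)$, after changing $F$ by an element of $\cN$ we may assume that
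\begin{equation*}
F\in zwt\,\Z[z,t].
\end{equation*}

By Lemma \ref{LN}$(a),(b)$, the group $\cN$ contains the product of $g=zt(wt^2-1)$ with any integer polynomial in $\omega_1$ and $\omega_2$. Let $zw\,h_1(z)$ be the coefficient of $t^1$ in $F$. Note that $1+\omega_2=w(1+t^2)$. Adding $g\,(1+\omega_2)h_1(\omega_2)$ to $F$ removes this coefficient, so we may assume that $F\in zwt^2\,\Z[z,t]$.

Setting $z=0$ in \eqref{traceF}, we see that $F(z,1)$ is divisible by $z^2$. Write $F(z,1)=z^2w\,h_2(w)$. The element $g\,\omega_1h_2(\omega_1)$ of $\cN$ lies in $zwt^2\,\Z[z,t]$ and has the same value at $t=1$. After subtracting it we have $F(z,1)=0$, and then \eqref{traceF} gives $\partial_tF(z,1)=0$. Hence $F\in zwt^2(t-1)^2\,\Z[z,t]$, which is contained in $\cN$ by Lemma \ref{LN}$(c)$.
\end{proof}

\end{document}
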